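\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimal periodic driving of a nonlinear Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the largest energy that a fixed periodic force can give to a quartic oscillator starting at rest. If the peak or the root mean square value of the force is $\lambda$, the optimum after $t$ periods is of order $\lambda^2\min(t,\lambda^{2/3})$. No waveform can therefore exceed an energy of order $\lambda^{8/3}$, and multi-tone pulses attain this value. We obtain the corresponding sharp law for every $L^q$ norm of the force. For the sinusoidally modulated pulses studied numerically by Palmisano et al, we prove a threshold for transport when the pulses are short, and we show that they are optimal at a given root mean square force.
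\end{abstract}

\section{Introduction}

The frequency of a hard anharmonic oscillator rises with its energy, so a resonant force detunes the oscillator by doing work on it. The usual remedy is to sweep the driving frequency \cite{fajans}. Palmisano et al \cite{source} proposed a fixed train of modulated pulses instead. They found numerically that the action of a quartic oscillator grows over long times when an overlap parameter of Chirikov's type \cite{chirikov,ugulava} exceeds one. This leaves open how high and how fast a fixed drive can pump the system, and which waveform does it best.

In this paper we answer these questions up to constant factors, for all periodic forces. For a force of size $\lambda$ the optimal energy grows like $\lambda^2t$ and saturates at $\lambda^{8/3}$.

That the growth must stop is known. Morris \cite{morris} proved that all solutions of the periodically forced cubic equation are bounded, and this was extended to polynomial potentials in \cite{dz,liu}. Lai \cite{lai} recently found the sharp regularity conditions for boundedness, which allow any integrable additive force. In these works the force is fixed and the energy tends to infinity. Bounding an additive force by its absolute value, as in \cite{lai}, places a barrier at energies of order $\lambda^4$, while the elementary bound on the growth is $\lambda^2t^2$. We know of no earlier sharp estimate in terms of $\lambda$ and $t$.

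Several of our tools are borrowed. Lai \cite{lai} selects favourable frequencies by averaging, for the coefficients of the nonlinear terms. Levi and You \cite{leviyou}, and then Lai, construct escaping orbits by nested intervals. We also use the Kramers--Henneberger frame \cite{henneberger} and Rudin--Shapiro signs, which are a standard way to lower the peak value of a multi-tone signal \cite{rudin,boyd}. Raising the frequency by a fixed step per passage recalls Veksler's microtron \cite{veksler}. The new elements are a bound on the speed of transport below the first barrier, a construction that starts exactly at rest, and interleaved pulses that attain the bound at every time.

Section \ref{sec:2} describes the model. Section \ref{sec:3} states and proves the results, and section \ref{sec:4} concludes.

\section{Nonlinear model system}
\label{sec:2}

We consider the Hamiltonian
\[
H=\frac{p^2}{2m}+\frac12m\omega_0^2x^2+\frac14mbx^4-xF(t),\qquad b>0,
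\]
where $F$ is real, has period $\Theta$ and is integrable over a period. The drive of \cite{source} is $F=\epsilon V_0f(t)\sin\omega t$. Here $f$ equals one in windows of length $\tau$ and vanishes in the pauses of length $T$, and $\Theta=T+\tau$.

We measure time in units of $\Theta$, length in units of $1/(\Theta\sqrt b)$, force in units of $m/(\Theta^3\sqrt b)$ and energy in units of $m/(b\Theta^4)$. Then
\begin{equation}
\ddot x+ax+x^3=F(t),\qquad F(t+1)=F(t),\qquad a=(\omega_0\Theta)^2 .
\label{eq:model}
\end{equation}
The energy $E=\dot x^2/2+ax^2/2+x^4/4$ satisfies $|\mathrm d\sqrt{2E}/\mathrm dt|\le|F|$, so solutions exist for all times. Norms $\|F\|_q$ are taken over one period.

At high energy the natural variables are those of the purely quartic oscillator. Let $X(\theta)=\alpha\,\mathrm{cn}(\alpha\theta)$, with modulus $1/\sqrt2$ and $\alpha=1.180\ldots$, be the solution of $X''+X^3=0$ of minimal period $2\pi$. It is even, has the sign of $\cos\theta$, and satisfies $X(\theta+\pi)=-X(\theta)$. Put
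\[
x=\rho X(\theta),\qquad \dot x=\rho^2X'(\theta),\qquad\text{so that}\qquad \alpha^4\rho^4=2\dot x^2+x^4 .
\]
Thus $\rho$ is a frequency, and $E=\alpha^4\rho^4/4+O(a\rho^2)$. An equation $\ddot x+x^3=u$ becomes
\begin{equation}
\dot\rho=\frac{uX'(\theta)}{\alpha^4\rho},\qquad
\dot\theta=\rho-\frac{uX(\theta)}{\alpha^4\rho^2}.
\label{eq:polar}
\end{equation}
For (\ref{eq:model}) we have $u=F-a\rho X$. We also need the function $Y=X^3/\alpha^4$, which is $\partial\rho/\partial x$ at fixed $\dot x$. It has mean zero, and its first Fourier coefficient $Y_1$ lies in $(0,1)$. We set $\gamma=Y_1/8$.

Fix $\sigma\in(0,1]$ such that $X$ is analytic in a neighbourhood of the strip $|\mathrm{Im}\,\theta|\le3\sigma$. The following lemma compares a true orbit with a uniform rotation.

\begin{lemma}\label{lem}
Let $A=\sum_{n\ne0}A_ne^{in\theta}$ be one of $X'$, $(X^2)'$, $Y'$. On $[t_0,t_1]$ let $\theta=rt+\varphi(t)$, with $r$ real, $\varphi$ absolutely continuous and $|\mathrm{Im}\,\varphi|\le\sigma$. For integrable $\mu$ put $W_n(t)=\int_{t_0}^t\mu(t')e^{inrt'}\dd t'$. Then, with an absolute constant $C$,
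\[
\Big|\int_{t_0}^{t_1}\mu A(\theta)\dd t-\sum_nA_ne^{in\varphi(t_0)}W_n(t_1)\Big|
\le C\int_{t_0}^{t_1}|\dot\varphi|\dd t\;\sum_{n\neq0}e^{-\sigma|n|}\sup|W_n| .
\]
\end{lemma}

\begin{proof}
Integration by parts shows that the $n$th term of the difference is
$inA_n\int\dot\varphi\,e^{in\varphi}\,(W_n(t_1)-W_n(t))\dd t$. Now use $|A_n|\le Ce^{-3\sigma|n|}$.
\end{proof}

\section{Analytical results}
\label{sec:3}

\subsection{The maximal energy}

Let $\mathcal E_q(\lambda,t)$ be the supremum of the energies reached during $[0,t]$ by the solution of (\ref{eq:model}) with $x(0)=\dot x(0)=0$, taken over all forces of period one with $\|F\|_q\le\lambda$.

\begin{theorem}\label{th:1}
There are positive constants $c,C,\lambda_0$, depending only on $a$, with the following property. Let $1\le q\le\infty$, $s=\min(q,2)$ and $\beta=s/(2s-1)$. For all $\lambda\ge\lambda_0$ and $t\ge1$,
\begin{equation}
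c\,\lambda^2\min(t,\lambda^\beta)^{2/s}\le\mathcal E_q(\lambda,t)\le C\,\lambda^2\min(t,\lambda^\beta)^{2/s}.
\label{eq:main}
\end{equation}
Moreover, if $\|F\|_q\le\lambda$, then every solution satisfies $E(t)\le C(E(0)+\lambda^{4\beta})$ at all times.
\end{theorem}

For $q\ge2$ the law (\ref{eq:main}) is $\lambda^2\min(t,\lambda^{2/3})$. In the original units, for a large peak or root mean square force $F_0$, the optimal energy is of order
\[
\min\Big(\frac{F_0^2\,\Theta\,t}{m},\ \frac{b^{1/3}F_0^{8/3}\,\Theta^4}{m^{5/3}}\Big).
\]
The nonlinearity sets the final height, but not the rate of growth.

The second result concerns the drive of \cite{source}. In our units let $\tau\le1/2$, let $f$ be the indicator function of $[0,\tau]+\mathbb Z$, and let $\omega$ and $\omega\tau$ be positive multiples of $2\pi$, as they are in \cite{source}. Write
\begin{equation}
F(t)=\frac{K\omega}{\tau}f(t)\sin\omega t,\qquad K>0.
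\label{eq:train}
\end{equation}
The parameter $K$ is the displacement that one pulse gives to a free particle. In the original units it equals $\sqrt b\,\Theta\,\epsilon V_0\tau/(m\omega)$. It differs from the overlap parameter called $K$ in \cite{source}.

\begin{theorem}\label{th:2}
There are positive constants $c,C,\kappa_0,\delta$, depending only on $a$, such that the following holds for the drive (\ref{eq:train}).

(a) If $K\le c$, the solution starting at rest has $E(k)\le C$ at all integer times $k$.

(b) Let $\kappa\ge\kappa_0$ and $\kappa\tau\le\delta$. Put $r_k=\kappa(1+\gamma k)$, and let $k_*$ be the first index with $r_k>2/\tau$. For every $K\in[\kappa,2\kappa]$ there is a solution with $r_k\le\rho(k)\le r_k+40$ for $1\le k\le k_*$. For at least one such $K$, the solution starting at rest has this property.

(c) For any $K$, every solution satisfies $\rho(t)\le C\big(1+\rho(0)+(K\omega\tau)^{2/3}/\tau\big)$. If $\rho(0)$ is large enough, depending on $a$ and $F$, then $|\rho(t)-\rho(0)|\le13$ for all $t$.
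\end{theorem}

Parts (a) and (b) give a rigorous form of the dichotomy observed in \cite{source}, with thresholds independent of $\tau$ and $\omega$. Part (c) shows that the overlap parameter used there, which increases with the action, cannot govern transport at large action.

Now fix $\omega\tau$ and $\kappa=\kappa_0$, and let $\tau\to0$. For $1\le q\le2$ the norm $\lambda=\|F\|_q$ is of order $\tau^{-1/\beta}$. By (b), an energy of order $\tau^{-4}$ is reached in a time of order $1/\tau$. These are the orders $\lambda^{4\beta}$ and $\lambda^\beta$, so by Theorem \ref{th:1} both the height and the time are optimal. In terms of its peak value $\lambda$, the same drive reaches only $\lambda^2$.

\subsection{Transport barriers}

For an interval $I$, a frequency $r>0$ and an integer $D\ge1$, define
\[
G_I(r)=\sum_{n\ne0}e^{-\sigma|n|}\sup_{[t_0,t_1]\subset I}\Big|\int_{t_0}^{t_1}Fe^{inrt}\dd t\Big|,
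\qquad
\Gamma_D(r)=\sum_{i=1}^DG_{[(i-1)/D,\,i/D]}(r).
\]
Given $\eta\in(0,1)$, we call $r$ \emph{$D$-quiet} if
\[
r\ge12D,\qquad a\le\eta r,\qquad\|F\|_1\le\eta r^2,\qquad\Gamma_D(r)\le\eta rD .
\]

We use Moser's twist theorem in the following form \cite[\S\S32--33]{siegel}. Let $U$ be the complex domain $|\mathrm{Im}\,\theta|<\sigma/4$, $\mathrm{dist}(v,[0,1])<\sigma/4$. Consider a real analytic map $(\theta,v)\mapsto(\theta+v+f_1,\,v+f_2)$, with $f_1,f_2$ of period $2\pi$ in $\theta$, under which every closed graph $v=\psi(\theta)$ meets its image. There is $\varepsilon_0=\varepsilon_0(U)>0$ such that, if $|f_1|+|f_2|<\varepsilon_0$ on $U$, the map has an invariant curve winding once around the annulus.

\begin{proposition}\label{pr:1}
For a sufficiently small absolute constant $\eta$ the following holds.

(a) If $r$ is $D$-quiet and $\rho(t_0)=r$, then $|\rho-r|<D$ on $[t_0,t_0+1]$.

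(b) If $r$ is $1$-quiet, no solution visits both regions $\rho<r-6$ and $\rho>r+6$.
\end{proposition}

\begin{proof}
All constants here are absolute. Let $J$ be a subinterval of a cell $I=[(i-1)/D,i/D]$, $i\in\mathbb Z$. Consider a real or complex solution of (\ref{eq:polar}) with $|\rho-r|\le6D$ and $|\mathrm{Im}\,\theta|\le\sigma$ on $J$. Then $\varphi=\theta-rt$ satisfies $\int_J|\dot\varphi|\le6+C\eta$, and
\[
\dot\rho=\frac{FX'(\theta)}{\alpha^4r}-\frac{a\,(X^2)'(\theta)}{2\alpha^4}+O\Big(\frac{D|F|}{r^2}\Big).
\]
Apply Lemma \ref{lem} with $\mu=F/r$, and with $\mu=a$, for which $|W_n|\le2a/r$. The change of $\rho$ over $J$ is then at most
\begin{equation}
C\Big(\frac{G_I(r)}r+\frac D{r^2}\int_J|F|\dd t+\frac ar\Big).
\label{eq:drift}
\end{equation}

(a) A time interval of length at most one splits into at most $D+1$ intervals $J$. Each cell occurs at most twice modulo one, and $G_I$ is unchanged by integer shifts of $I$. As long as $|\rho-r|\le D$, the total change of $\rho$ is therefore at most $C\eta D<D$. Hence the bound $D$ is never reached.

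(b) Choose an integer $n_0$ with $|2\pi n_0-r|\le\pi$, and put $\rho=2\pi n_0+v$. Initial data in the closure of $U$ have $|\rho(0)-r|<5$. As long as $t\le1$, $|\rho-r|\le6$ and $|\mathrm{Im}\,\theta|\le\sigma$, equations (\ref{eq:drift}) and (\ref{eq:polar}) give
\[
|\rho(t)-\rho(0)|\le C\eta,\qquad|\theta(t)-\theta(0)-\rho(0)t|\le C\eta .
\]
For small $\eta$ these bounds keep the solution in that region up to $t=1$. The period map is thus analytic on $U$, and modulo $2\pi$ it has the required form with $|f_1|+|f_2|\le C\eta$.

In the $(x,\dot x)$ plane, a closed graph and its image both surround the origin and enclose the same area, so they meet. Moser's theorem gives an invariant curve. Its images under the flow depend periodically on time, surround the origin and lie in $|\rho-r|\le6$. No solution can cross them.
\end{proof}

\subsection{The upper bound}

The Carleson--Hunt theorem on the line \cite{carleson,grafakos} states that
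\[
\Big\|\sup_{t_0<t_1}\Big|\int_{t_0}^{t_1}\mu(t)e^{i\xi t}\dd t\Big|\,\Big\|_{L^2(\mathrm d\xi)}\le C\|\mu\|_{L^2}.
\]
The same operator maps $L^1$ to $L^\infty$. We linearize the supremum, interpolate, and sum over the harmonics $n$. With $1/s+1/s'=1$, this gives $\|G_I\|_{L^{s'}(\mathrm dr)}\le C\|F\|_{L^s(I)}$ for $1\le s\le2$, with an absolute constant. If $\|F\|_q\le\lambda$, then $\|F\|_s\le\lambda$, and H\"older's inequality for the sum over the cells yields
\begin{equation}
\|\Gamma_D\|_{L^{s'}(\mathrm dr)}\le C\lambda D^{1-1/s}.
\label{eq:carleson}
\end{equation}

For $R>0$ and a small absolute constant $\eta_1$, put
\[
Z=\eta_1(R^2/\lambda)^s,\qquad D=\lceil R/Z\rceil .
\]
We claim that if $Z\ge24$, at least half of the interval $[R,2R]$ is $D$-quiet. Indeed $\|F\|_1\le\lambda\le\sqrt{\eta_1}R^2$. For large $\lambda_0$ this implies $R\ge\max(24,a/\eta)$, and hence $D\le R/12$. By (\ref{eq:carleson}) and Chebyshev's inequality, on at least half of $[R,2R]$ we have
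\[
\Gamma_D(r)\le2C\lambda\Big(\frac DR\Big)^{1-1/s}
=2CRD\,\frac\lambda{R^2}\Big(\frac RD\Big)^{1/s}\le2C\sqrt{\eta_1}\,RD .
\]
For small $\eta_1$ the claim follows.

If $R\ge\lambda^\beta/\eta_1$, then $Z\ge R$ and $D=1$. Take $R=\rho(0)+24+\lambda^\beta/\eta_1$. Proposition \ref{pr:1}(b) gives $\rho(t)\le2R+6$ for all $t$, which is the last assertion of Theorem \ref{th:1}.

Next consider the solution starting at rest, and define $R$ by $\max_{[0,t]}\rho=3R$. Since $R^4=\lambda^2(Z/\eta_1)^{2/s}$, the upper bound in (\ref{eq:main}) follows once we show $Z\le C\min(t,\lambda^\beta)$. We may assume $Z\ge24$.

If $Z\ge R$, a barrier would give $3R\le2R+6$, which is false. Hence $Z<R<\lambda^\beta/\eta_1$ and $D\le2R/Z$. Choose a maximal set of $D$-quiet points in $[R,2R]$ with mutual distances at least $D$. It has at least $R/(4D)\ge Z/8$ elements. The solution passes all these levels, and by Proposition \ref{pr:1}(a) their first passage times differ by at least one. Therefore $t\ge Z/8-1$, so $Z\le16t$. This proves the upper bound.

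\subsection{Transport by a sequence of pulses}

Let $h_0,\dots,h_{k_*-1}$ be real Lipschitz functions on $[0,\tau]$ that vanish at both ends. Write $\hat h(\xi)=\int_0^\tau he^{i\xi t}\dd t$. We apply the force $Kh_k'(t-k)$ on $[k,k+\tau]$ and no force between these windows. The force need not be periodic in this subsection. With $r_k=\kappa(1+\gamma k)$, assume for each $k$ that
\begin{itemize}
\item[(P1)] $\big|\int_0^th_k(t')e^{i\xi t'}\dd t'\big|\le M$ for all $t\in[0,\tau]$ and all real $\xi$;
\item[(P2)] $|\hat h_k(r_k)|\ge1/4$;
\item[(P3)] $|\hat h_k(0)-1|\le1/10$ if $r_k\tau\le1/10$.
\end{itemize}
Condition (P2) concerns a single frequency for each pulse. This is what will make the optimal drives economical.

\begin{proposition}\label{pr:2}
For $M\ge1$ and $a_0\ge0$ there are $\kappa_0,\delta>0$ with the following property. Let $0\le a\le a_0$, $\kappa\ge\kappa_0$ and $\kappa\tau\le\delta$, and assume (P1)--(P3). Then for every $K\in[\kappa,2\kappa]$ there is a solution with
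\begin{equation}
r_k\le\rho(k)\le r_k+40,\qquad1\le k\le k_* .
\label{eq:ladder}
\end{equation}
For at least one such $K$, the solution starting at rest satisfies (\ref{eq:ladder}).
\end{proposition}

\begin{proof}
We choose first a large number $B$, then a small $\delta$, and then a large $\kappa_0$. In particular $\tau\le1/2$ and $40\le\gamma\kappa/4$.

Consider one pulse $h=h_k$, with time counted from its beginning, and put $r=r_k$. The subscripts $-$ and $+$ denote values before and after the pulse. Assume $r\le\rho_-\le r+40$, or $\rho_-=0$ if $k=0$. Let
\[
g(t)=K\int_0^th\dd t',\qquad S=g(\tau)=K\hat h(0),\qquad G=2\kappa M\ge\sup|g| .
\]
The variable $y=x-g$ satisfies
\begin{equation}
\ddot y+y^3=-3y^2g-3yg^2-g^3-a(y+g),
\label{eq:frame}
\end{equation}
with $(y,\dot y)=(x_-,\dot x_-)$ at $t=0$ and $(y+S,\dot y)=(x_+,\dot x_+)$ at $t=\tau$.

\smallskip\noindent\emph{Step 1: a pulse at high frequency, $r\ge B\kappa$.}
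The constants in this step are absolute. Let $(\rho,\theta)$ be the coordinates of $(y,\dot y)$, and put $\Lambda=\max_{[0,t]}|\rho-r|$. As long as $\Lambda\le r/2$ we have $\rho\ge G\ge40+a$, and (\ref{eq:polar}) gives
\[
\dot\rho=-rgY'(\theta)+O\big(G(\Lambda+G)\big),\qquad\dot\theta=r+O(\Lambda+G).
\]
We apply Lemma \ref{lem} with $\mu=-rg$. Here
\[
inW_n(t)=-g(t)e^{inrt}+K\int_0^th(t')e^{inrt'}\dd t',
\]
which has modulus at most $2G$ by (P1). Hence
\begin{equation}
\rho(t)=\rho_--g(t)Y(\theta_-+rt)+K\int_0^th(t')Y(\theta_-+rt')\dd t'+O\big(\tau G(\Lambda+G)\big).
\label{eq:inside}
\end{equation}
The two explicit increments are $O(G)$, again by (P1). Since $G\tau\le2M\delta$ is small, we obtain $\Lambda\le CG$. For large $B$ this is less than $r/2$, so the estimates hold up to $t=\tau$. In particular $\theta(\tau)=\theta_-+r\tau+O(G\tau)$.

The final shift by $S$ changes $\theta$ by $O(G/r)$ and $\rho$ by $SY(\theta(\tau))+O(G^2/r)$. Up to $O(G^2\tau)$, the term $SY(\theta(\tau))$ cancels the second term on the right of (\ref{eq:inside}). Thus
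\begin{gather*}
\rho_+=\rho_-+K\Psi(\theta_-)+O(G^2\tau+G^2/r),\qquad
\Psi(\theta)=\sum_{n\ne0}Y_n\hat h(nr)e^{in\theta},\\
\theta_+=\theta_-+r\tau+O(G\tau+G/r)\pmod{2\pi}.
\end{gather*}
By the choice of $B$ and $\delta$, the first error is at most $\gamma\kappa/4$ and the second is at most $1$.

The real function $\Psi$ has mean zero, so it vanishes at some phase. Also, $\max\Psi$ is the mean of the nonnegative function $\max\Psi-\Psi$. It therefore dominates the first Fourier coefficient of that function, and $\max\Psi\ge Y_1|\hat h(r)|\ge2\gamma$ by (P2). We conclude that there are two phases $\theta^\downarrow$ and $\theta^\uparrow$, independent of $K$ and $\rho_-$, such that
\begin{equation}
\theta_-\equiv\theta^\downarrow\ \Rightarrow\ \rho_+\le r_{k+1},\qquad
\theta_-\equiv\theta^\uparrow\ \Rightarrow\ \rho_+\ge r_{k+1}+40 .
\label{eq:phases}
\end{equation}

\smallskip\noindent\emph{Step 2: a pulse at low frequency, $r<B\kappa$.}
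Now $r\tau\le B\delta\le1/10$, so (P3) gives $0.9K\le S\le1.1K$. Measure $y$ in units of $\kappa$ and time in units of $1/\kappa$. The coefficients and initial data of (\ref{eq:frame}) are then bounded in terms of $M$ and $B$, and the pulse lasts at most $\delta$. Hence
\[
x_+=x_-+S+O(\delta\kappa),\qquad\dot x_+=\dot x_-+O(\delta\kappa^2),
\]
with constants depending on $M$ and $B$. As a function on the phase plane, $\rho$ is continuous and satisfies $\rho(\kappa x,\kappa^2\dot x)=\kappa\rho(x,\dot x)$. For small $\delta$ it follows that
\[
x_+>x_-,\qquad|\rho_+-\rho(x_-+S,\dot x_-)|\le\gamma\kappa/4 .
\]

Let $k\ge1$. At $\theta_-=0$ we have $\rho(x_-+S,0)=\rho_-+S/\alpha\ge r+0.75\kappa$. At $\theta_-=\pi$ we have $\rho(x_-+S,0)=|\rho_--S/\alpha|\le\rho_-$, because $S/\alpha<2\kappa\le2\rho_-$. Since $\gamma<1/8$, (\ref{eq:phases}) holds with $\theta^\uparrow=0$ and $\theta^\downarrow=\pi$.

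For $k=0$ we have $|\rho_+-S/\alpha|\le\gamma\kappa/4$. At $K=\kappa$ we have $S/\alpha<\kappa$, so $\rho_+\le r_1$. At $K=2\kappa$ we have $S/\alpha>1.5\kappa$, so $\rho_+\ge r_1+40$.

Finally, in both cases $\rho_+>\rho_-$ excludes $\theta_+\equiv\pi$. Indeed, that would give $x_+=-\alpha\rho_+<-\alpha\rho_-\le x_-$.

\smallskip\noindent\emph{Step 3: nested intervals.}
For the solution starting at rest we construct compact intervals $[\kappa,2\kappa]=I_0\supset I_1\supset\dots\supset I_{k_*}$ of amplitudes $K$. For $k\ge1$ we require two properties: (\ref{eq:ladder}) holds at time $k$ for all $K\in I_k$, and a continuous lift of $\theta(k)$ maps $I_k$ onto an interval of length exactly $2\pi$.

Suppose $I_k$ is given. By Steps 1 and 2, the continuous function $\rho_+(K)$ takes on $I_k$ a value at most $r_{k+1}$ and a value at least $r_{k+1}+40$. So there is a subinterval $J$ that it maps onto $[r_{k+1}+1,r_{k+1}+39]$, with endpoints going to endpoints.

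On $J$ a continuous lift of $\theta_+$ varies by at most $2\pi+2$. At high frequency this follows from the formula for $\theta_+$. At low frequency it holds because $\theta_+$ avoids $\pi$.

During the pause $E$ is conserved. Together with (\ref{eq:polar}) this gives
\[
\rho(k+1)=\rho_++O(a/\kappa),\qquad\theta(k+1)=\theta_++(1-\tau)\rho_++O(a/\kappa),
\]
and both errors are at most $1$. Thus (\ref{eq:ladder}) holds at time $k+1$ on $J$. The values of $\theta(k+1)$ at the two ends of $J$ differ by at least $19-(2\pi+2)-2>2\pi$. Hence $J$ contains a suitable interval $I_{k+1}$. Any $K\in I_{k_*}$ has the required property.

For fixed $K$, start at $k=1$ with $\rho(1)=r_1$ and run the same induction with $\theta(1)\in[0,2\pi]$ as the parameter.
\end{proof}

\subsection{Optimal drives}

We place $P$ pulses in each period and use them for $N$ periods. Each pulse carries the $N$ frequencies at which the oscillator will meet it. For the moment the pulses are one time unit apart, so the period is $P$.

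Let $\chi(z)=1-\cos2\pi z$ and $\Delta=\gamma\kappa P$. For $0\le j<P$ define
\begin{equation}
h_j(t)=\frac1\tau\,\chi\Big(\frac t\tau\Big)\sum_lw_l\cos\Big[(r_j+l\Delta)\Big(t-\frac\tau2\Big)\Big],
\label{eq:tones}
\end{equation}
and put $h_k=h_{k\bmod P}$ for $k<k_*=NP$. The weights depend on $q$.

For $q<2$ we take $w_l=1-|l|/(4N)$ for $|l|<4N$. The sum in (\ref{eq:tones}) then equals $\cos(r_jt')\,Q(\Delta t')$, where $t'=t-\tau/2$ and $Q$ is the Fej\'er kernel. It is nonnegative, with mean $1$ and maximum $4N$.

For $q\ge2$ we take the Rudin--Shapiro signs $w_l=\pm1$, $0\le l<N$, with $w_0=1$. For every interval $L$ of indices and all real $z$, they satisfy
\begin{equation}
\Big|\sum_{l\in L}w_le^{ilz}\Big|\le10\sqrt{|L|}.
\label{eq:rs}
\end{equation}
Indeed, the bound is $\sqrt{2|L|}$ on dyadic blocks \cite{rudin}, and any interval is a disjoint union of dyadic blocks with at most two of each length.

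\smallskip\noindent\emph{Condition (P1).}
We show that it holds with an absolute constant $M$ whenever $\Delta\tau\ge1$. For the Fej\'er weights, $\int|h_j|\dd t\le2(1+2\pi/(\Delta\tau))$, which suffices.

For the signs, we expand the cosine into exponentials. The integral in (P1) becomes the average of two sums
\[
\sum_lw_l\,e^{\mp i(r_j+l\Delta)\tau/2}\int_0^z\chi(z')e^{i\xi_lz'}\dd z',\qquad
\xi_l=\tau\big(\xi\pm(r_j+l\Delta)\big),\quad z=t/\tau .
\]
At most two terms have $|\xi_l|<1$, and each is at most $1$ in modulus. In the other terms the integral equals $\chi(z)e^{i\xi_lz}/(i\xi_l)+O(\xi_l^{-2})$. The remainders have a bounded sum, and the phases of the leading terms are linear in $l$. For each sign of $\xi_l$, order the terms by increasing $|\xi_l|$, so that the $n$th has $|\xi_l|\ge n$. Partial summation and (\ref{eq:rs}) bound their sum by $20\sum_{n\ge1}(\sqrt n-\sqrt{n-1})/n<\infty$.

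With this $M$ and $a_0=a$, we now fix $\kappa=\kappa_0$ and $\tau=\delta/\kappa$ as in Proposition \ref{pr:2}. We take $P\ge P_0$, where $P_0$ is so large that $\Delta\tau=\gamma\delta P$ is large.

\smallskip\noindent\emph{Conditions (P2) and (P3).}
Let
\[
\Xi(\xi)=\int_0^1\chi(z)\cos\big[\xi(z-\tfrac12)\big]\dd z=\frac{\sin(\xi/2)}{(\xi/2)\,(1-\xi^2/4\pi^2)} .
\]
Then $\Xi(0)=1$ and $\Xi(\xi)=O(\xi^{-2})$. Also $\Xi\ge-1/10$, since $\Xi\ge0$ for $|\xi|\le4\pi$ and $|\Xi|\le1/(6\pi)$ elsewhere. We have
\[
e^{-i\xi\tau/2}\hat h_j(\xi)=\frac12\sum_lw_l\Big[\Xi\big(\tau(\xi-r_j-l\Delta)\big)+\Xi\big(\tau(\xi+r_j+l\Delta)\big)\Big].
\]
In this sum, the terms whose argument has modulus at least $\Delta\tau/2$ total $O((\Delta\tau)^{-2})$. For large $P_0$ this is at most $1/20$.

For $k=j+l_0P$ with $0\le l_0<N$, put $\xi=r_k=r_j+l_0\Delta$. From the first series there remains only $w_{l_0}$, and $|w_{l_0}|\ge3/4$. From the second there remains at most one term, and its weight has the sign of $w_{l_0}$. This is clear for the Fej\'er weights, and for the signs such a term requires $l=l_0=0$. Hence $|\hat h_k(r_k)|\ge\frac12(\frac34-\frac1{10}-\frac1{20})>\frac14$, which is (P2).

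If $r_k\tau\le1/10$, then $k=j<P$. In this case $\hat h_j(0)$ differs by at most $1/20$ from $\Xi(\tau r_j)\in[\cos\frac1{20},1]$. This gives (P3).

\smallskip\noindent\emph{Size of the force.}
From here on, constants depend only on $a$. All frequencies in (\ref{eq:tones}) are $O(NP)$. For the signs, partial summation and (\ref{eq:rs}) give $\|h_j'\|_\infty\le CPN^{3/2}$. For the Fej\'er weights, $|h_j'|\le CP\,(Q(\Delta t')+|Q'(\Delta t')|)$. With norms normalized over a period of $Q$, we have $\|Q\|_q\le(4N)^{1-1/q}$, and Bernstein's inequality gives $\|Q'\|_q\le4N\|Q\|_q$. In both cases
\[
\|h_j'\|_q\le CPN^{2-1/s}=CPN^{1/\beta}.
\]

Apply Proposition \ref{pr:2} with $a/P^2$ in place of $a$. It gives a force $\Phi$ of period $P$ whose solution $\tilde x$ from rest has frequency at least $\gamma\kappa NP$ at time $NP$. The function $x(t)=P\tilde x(Pt)$ solves (\ref{eq:model}) with the force $F(t)=P^3\Phi(Pt)$ of period one. This rescaling multiplies frequencies by $P$, so
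\[
\|F\|_q\le C_1N^{1/\beta}P^4,\qquad E(N)\ge cN^4P^8 .
\]

Given $\lambda$ and $t$, let $c_1=\min(1,1/(C_1P_0^4))$ and $N=\lfloor\min(t,c_1\lambda^\beta)\rfloor$. Then $N\ge1$ if $\lambda_0$ is large. Let $P$ be the largest integer with $C_1N^{1/\beta}P^4\le\lambda$. We have $P\ge P_0$ and $P^4\ge\lambda/(16C_1N^{1/\beta})$. Therefore
\[
E(N)\ge c\lambda^2N^{4-2/\beta}=c\lambda^2N^{2/s}.
\]
This is the lower bound in (\ref{eq:main}), and Theorem \ref{th:1} is proved.

\subsection{The modulated pulse train}

We now prove Theorem \ref{th:2}. On each window the force (\ref{eq:train}) equals $Kh'$, where $h(t)=(1-\cos\omega t)/\tau$. This function is nonnegative, has integral one and vanishes at $0$ and $\tau$.

(a) Fix $r=r(a)$ so large that it is $1$-quiet for $F=0$. By the proof of Proposition \ref{pr:1}(b), we may also arrange that the unforced period map has $|f_1|+|f_2|\le\varepsilon_0/2$ on the closure of $U$. Use (\ref{eq:frame}) on the whole interval $[0,1]$, with $g=K$ after the pulse. Since $0\le g\le K$, Gronwall's inequality shows that the forced and unforced period maps differ by $O(K)$ on $U$, uniformly in $\tau$ and $\omega$. For small $K$, Moser's theorem gives an invariant curve around the origin in $\rho\le r+6$. It confines the solution at integer times.

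(b) Conditions (P1), with $M=1$, and (P3) are immediate. For $0\le\xi\le2/\tau$ we have
\[
|\hat h(\xi)|\ge\int_0^\tau h(t)\cos[\xi(t-\tau/2)]\dd t\ge\cos1>1/4 .
\]
So (P2) holds for $k<k_*$, and Proposition \ref{pr:2} applies.

(c) The first bound follows from the last assertion of Theorem \ref{th:1} with $q=2$, because $\|F\|_2\le K\omega\tau^{-1/2}$. Since $F$ has bounded variation, $\Gamma_1(r)=O(1/r)$, and every large $r$ is $1$-quiet. Proposition \ref{pr:1}(b) with $r=\rho(0)\pm7$ gives the second bound.

\section{Conclusions}
\label{sec:4}

We have found the order of the largest energy that a periodic force can transfer to a quartic oscillator, for every time horizon and every $L^q$ constraint. At a given peak or root mean square force $\lambda$, the optimum grows linearly for about $\lambda^{2/3}$ periods and saturates at order $\lambda^{8/3}$. Short pulses of the form proposed in \cite{source} reach this ceiling under the root mean square constraint. Under the peak constraint it is reached by the multi-tone pulses (\ref{eq:tones}).

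We have not computed the constants. The short-pulse condition in Theorem \ref{th:2}(b) does not cover the parameter values of the transporting runs in \cite{source}. The accelerated orbits are selected by tuning one amplitude or one initial phase, so they show what can be achieved rather than what is typical. It remains open whether most low-energy initial conditions reach the same ceiling, and how long they take.

\end{document}
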